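\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Ff}{\mathcal F}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\usec}[1]{\par\medskip\noindent{\bf #1}}

\title{The Memory of Muller Games with Infinitely Many Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Games, positional determinacy, finite memory, Muller games,
parity games}

\begin{document}

\begin{abstract}
The winner of a play in a Muller game depends on the set of priorities
that occur infinitely often. For finitely many priorities, Dziembowski,
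Jurdzi\'nski, and Walukiewicz computed exactly how much memory each
player needs. We do the same for countably many priorities, both on
arbitrary game graphs and on graphs of finite degree. The condition
need not be Borel or determined.

Two things decide the answer. The first is a closure property of the
opponent's family of sets in the Cantor topology; if it fails, finite
memory does not suffice. The second is a number that we call the width;
if the closure property holds, the width gives the exact memory.

As a consequence we solve the problem of Gr\"adel and Walukiewicz of
characterising the Muller conditions that are positionally determined
on all graphs of finite degree. Over a countably infinite set of
priorities, they are precisely the conditions that reduce to the
min-parity condition over $\omega+1$.
\end{abstract}

\maketitle

\section{Motivation}

A winning strategy in an infinite game is a controller in synthesis and
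a run in automata theory. In both roles one wants to know how much of
the past it has to remember. For Muller games with finitely many
priorities this is fully understood. Finite memory is always enough
\cite{GH}, and parity games need none \cite{EJ,Mos}. Zielonka \cite{Zie}
described the conditions under which a given player can win
positionally, and Dziembowski, Jurdzi\'nski, and Walukiewicz \cite{DJW}
found the exact memory for every condition.

On infinite game graphs it is natural to allow infinitely many
priorities. Gr\"adel and Walukiewicz \cite{GW} proved that min-parity
games over $\omega$ are positionally determined, and that every Muller
condition giving positional strategies to both players on all graphs
reduces to this one. Three questions remain.
\begin{enumerate}
\item What happens for \emph{one player}? In synthesis only the
controller's strategy has to be implemented.
\item Which conditions can be won with \emph{finite memory}, and with
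how much?
\item What happens on graphs of \emph{finite degree}? These include
pushdown graphs and the acceptance games of automata on binary trees.
It is shown in \cite{GW} that bounding the degree makes more conditions
positionally determined, and the characterisation for finite degree is
posed there as an open problem.
\end{enumerate}

Much has been learnt about strategies since then. Ohlmann \cite{Ohl},
and Casares and Ohlmann \cite{CO}, characterised positionality and
memory on arbitrary graphs by the existence of ordered universal graphs
for all cardinals. This led to a method for computing the memory of
$\omega$-regular conditions \cite{CO2}, and to new positional conditions
with infinitely many priorities \cite{COSW}. To apply these criteria one
has to find the universal graphs, or rule them out, and they do not
address finite degree. To our knowledge the three questions have
remained open.

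We answer them here. Theorem~\ref{thm:main} gives the exact memory of
each player for every Muller condition over countably many priorities.
Theorem~\ref{thm:degree} solves the problem on finite degree. The
positional determinacy theorems of \cite{GW} for parity games over
$\omega$ and $\omega+1$ come out as special cases. Since a position may
carry a set of priorities, the upper bounds apply to every winning
condition that is a Boolean function, of any complexity, of countably
many B\"uchi conditions.

\section{Introduction}

\subsection{Games and strategies}

An \emph{arena} is a directed graph $(V,E)$ without dead ends, with a
partition $V=V_0\cup V_1$ into positions of Player~0 and Player~1 and a
function $\Omega:V\to\Pp(\omega)$ that gives each position a set of
\emph{priorities}. This set may be empty, as in \cite{DJW}. An arena is
\emph{plain} if every position has exactly one priority; these are the
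arenas of \cite{GW}. It has \emph{finite degree} if every position has
finitely many successors, and \emph{degree $k$} if none has more
than~$k$.

A play is an infinite path $\pi=v_0v_1\dots$, where the owner of $v_i$
chooses $v_{i+1}$. We write $\Inf(\pi)$ for the set of priorities that
belong to $\Omega(v_i)$ for infinitely many $i$. A \emph{Muller
condition} is a partition $(\Ff_0,\Ff_1)$ of $\Pp(\omega)$, and
Player~$\sigma$ wins $\pi$ if $\Inf(\pi)\in\Ff_\sigma$. The
\emph{winning region} of a player is the set of positions from which
that player has a winning strategy.

A strategy for Player~0 with \emph{memory} $M$ consists of an
initialisation $V\to M$, an update function $M\times E\to M$, and a
function $V_0\times M\to V$ that selects a successor. It is
\emph{positional} if $|M|=1$. The \emph{memory of Player~0} on a class
of arenas is the least $k\geq1$ such that, on each arena of the class,
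she has a strategy with $k$ memory states that wins from her whole
winning region. It is $\infty$ if there is no such $k$. A game is
\emph{positionally determined} if the two winning regions cover $V$ and
each player wins on his or her region with a positional strategy.

We state results for Player~0; for Player~1 exchange $\Ff_0$ and
$\Ff_1$. We use the Axiom of Choice.

\subsection{Closure properties and width}

Put $[n]=\{0,\dots,n-1\}$ and, for $X\subseteq\omega$,
\[ X^{+n}=X\cup\{c\in\omega: c\geq n\}. \]
We give $\Pp(\omega)$ the Cantor topology. Thus $Y$ is in the closure
$\cl(\Ff)$ of a family $\Ff$ if for every $n$ there is an $X\in\Ff$ with
$X\cap[n]=Y\cap[n]$.

\begin{defi}
A family $\Ff\subseteq\Pp(\omega)$ is \emph{semi-closed} if every set in
$\cl(\Ff)$ that includes a member of $\Ff$ is itself in $\Ff$.
\end{defi}

If $\Ff$ is closed, then so is $\Ff\cup\{\emptyset\}$, and if
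$\Ff\cup\{\emptyset\}$ is closed, then $\Ff$ is semi-closed. A
semi-closed family containing $\emptyset$ is closed. Every family that
is closed under supersets is semi-closed, so semi-closed families need
not be Borel.

Fix a Muller condition $(\Ff_0,\Ff_1)$. Player~0 needs memory when she
has to alternate between several sets, each of which alone is losing for
her. The next definition counts such sets.

\begin{defi}\label{def:width}
Let $Z\subseteq\omega$ be co-finite and let $X_1,\dots,X_r\in\Ff_1$ be
subsets of $Z$, with $r\geq2$. The tuple $(Z;X_1,\dots,X_r)$ is a
\emph{split} with \emph{bound} $n$ if $Z^{+n}=Z$ and, for all $i\neq j$,
\[ (X_i\cup X_j)\cap[n]\ \subseteq\ Y\ \subseteq\ Z
   \quad\text{implies}\quad Y\in\Ff_0 . \]
We define by induction on $k\geq 1$ when a set $X\subseteq\omega$
\emph{supports} $k$.
\begin{itemize}
\item $X$ supports $1$ if every $X^{+n}$ includes a member of $\Ff_1$.
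\item $X$ supports $k\geq2$ if for every $n$ there are a split
$(Z;X_1,\dots,X_r)$ with $Z\subseteq X^{+n}$, and positive integers with
$k_1+\dots+k_r=k$, such that each $X_j$ supports $k_j$.
\end{itemize}
The \emph{width} $w(X)\in\omega\cup\{\infty\}$ is the supremum of the
numbers that $X$ supports, and is $0$ if there are none.
\end{defi}

Any number larger than a bound of a split is again a bound.

\usec{Remark.} The addition over the parts of a split is the recursion
of \cite{DJW} on the Zielonka tree. The new element is the passage to
$X^{+n}$: a set is credited with splits that lie inside it only up to
large priorities. For an example, rename the priorities as
$x_n,p_n,q_n$ for $n\in\omega$. Put $Y$ into $\Ff_0$ if there is an $n$
with $Y\cap\{x_n,p_n,q_n\}\neq\{x_n\}$ and, for the least such $n$, this
intersection is $\emptyset$ or $\{p_n,q_n\}$. The only member of $\Ff_1$
inside $X=\{x_n:n\in\omega\}$ is $X$ itself. Nevertheless $X$ supports
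$2$. Indeed, if $Z_n$ omits just $x_n$ and the $p_i,q_i$ with $i<n$,
then $(Z_n;Z_n\setminus\{p_n\},Z_n\setminus\{q_n\})$ is a split.

\begin{thm}\label{thm:main}
Let $(\Ff_0,\Ff_1)$ be any Muller condition over $\omega$, and let
$m=\max(1,w(\omega))$. The memory of Player~0 is
\begin{enumerate}
\item on all arenas: $m$ if $\Ff_1$ is closed, and $\infty$ otherwise;
\item on plain arenas: $m$ if $\Ff_1\cup\{\emptyset\}$ is closed, and
$\infty$ otherwise;
\item on arenas of finite degree: $m$ if $\Ff_1$ is semi-closed, and
$\infty$ otherwise.
\end{enumerate}
Whenever the value is $\infty$, the class contains an arena with a
position from which Player~0 wins, but not with finite memory.
\end{thm}

\subsection{Strategy forests}

Fix an arena, and choose a winning strategy for Player~0 from each
position of her winning region. The finite plays consistent with these
strategies form the \emph{strategy forest} $\Tt$, with one tree for each
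initial position. For a node $s$ let $h(s)$ be its last position, and
put $\Omega(s)=\Omega(h(s))$. Player~0 wins every infinite path of
$\Tt$.

We obtain a small strategy by ordering $\Tt$ and letting Player~0
replace the current node by a smaller one. This is the method of
signatures \cite{EJ,GW}, in the general form given to it in
\cite{Ohl,CO}.

An \emph{$m$-ordering} of $\Tt$ is a linear order $\preceq$ on its nodes
together with a labelling $\lambda:\Tt\to[m]$. A \emph{walk} is a
sequence of nodes $s_0,t_0,s_1,t_1,\dots$ such that, for all $i$,
\[ t_i\preceq s_i,\qquad \lambda(t_i)=\lambda(s_i),\qquad
   s_{i+1}\text{ is a child of }t_i . \]
The step from $s_i$ to $t_i$ is a \emph{jump}. The $m$-ordering is
\emph{sound} if, for every walk, the set of priorities that belong to
infinitely many $\Omega(s_i)$ is in $\Ff_0$.

\begin{lem}\label{lem:fold}
Suppose that $\Tt$ has a sound $m$-ordering, and that $h^{-1}(v)$ is
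well-ordered for every position $v$ with infinitely many successors.
Then Player~0 wins on her winning region with $m$ memory states.
\end{lem}

\begin{proof}
The \emph{profile} of a node is the set of pairs $(h(t),\lambda(t))$ for
its children $t$. Let $O(v,i)$ be the set of nodes $s$ with $h(s)=v$ and
$\lambda(s)=i$. If this set is non-empty, there is a profile $p(v,i)$
such that for every $s\in O(v,i)$ some $t\preceq s$ in $O(v,i)$ has that
profile. This is clear if $O(v,i)$ has a least element. Otherwise $v$
has finitely many successors, so only finitely many profiles occur. If
each of them failed for some node $s$, the least of these nodes would
give a contradiction with its own profile.

Use $[m]$ as memory, starting with the label of the root for the initial
position. When the play moves from $v$ to $v'$ in memory state $i$, the
new state is the unique $j$ with $(v',j)\in p(v,i)$. If $v\in V_0$, then
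$p(v,i)$ consists of one pair, which prescribes the move. For a play
$v_0v_1\dots$ consistent with this strategy, with memory states
$i_0i_1\dots$, the choice of profiles gives a walk with
$s_n,t_n\in O(v_n,i_n)$ for all $n$. By soundness Player~0 wins the
play.
\end{proof}

On arenas of finite degree the order need not be well-founded. This
freedom is the source of the difference between the three parts of
Theorem~\ref{thm:main}. One construction will serve for all of them.

\section{Strategies with small memory}\label{sec:upper}

In this section we assume that $\Ff_1$ is semi-closed and that
$m=\max(1,w(\omega))$ is finite.

Three facts are immediate from Definition~\ref{def:width}. The width is
monotone under inclusion, members of $\Ff_1$ have width at least $1$,
and every split satisfies $w(Z)\geq\sum_jw(X_j)$. We need two more.

\begin{lem}\label{lem:cont}
For every set $X$ we have $w(X^{+n})=w(X)$ for all large $n$.
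\end{lem}

\begin{proof}
The numbers $w(X^{+n})$ are finite and non-increasing, so they are
eventually equal to some $k\geq w(X)$. If $k\geq1$, then $X^{+n}$
supports $k$ for all large $n$. Since $(X^{+n})^{+n}=X^{+n}$, the set or
split required by Definition~\ref{def:width} exists inside $X^{+n}$ for
all large $n$, and hence for all $n$. So $X$ supports $k$.
\end{proof}

\begin{lem}\label{lem:max}
Let $Z$ be co-finite. Then $\Ff_1\cap\Pp(Z)$ has finitely many maximal
elements $X_1,\dots,X_r$, each of its members is included in one of
them, and $\sum_jw(X_j)\leq w(Z)$.
\end{lem}

\begin{proof}
The family $\Kk=\cl(\Ff_1)\cap\Pp(Z)$ is compact and closed under unions
of non-empty chains. By Zorn's Lemma each of its members lies below a
maximal one.

Let $X_1,\dots,X_r$ be distinct maximal elements of $\Kk$. For $i\neq j$
no member of $\Kk$ includes $X_i\cup X_j$. By compactness there is an
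$n$, which we take large enough that $Z^{+n}=Z$, such that
\begin{equation}\label{eq:inc}
\text{no member of $\Kk$ includes $(X_i\cup X_j)\cap[n]$, for any
$i\neq j$.}
\end{equation}
Choose $A_i\in\Ff_1$ with $A_i\cap[n]=X_i\cap[n]$. Then
$A_i\subseteq Z$. If $r\geq2$, then $(Z;A_1,\dots,A_r)$ is a split, so
$r\leq m$. Hence $\Kk$ has finitely many maximal elements, and we may
assume that $X_1,\dots,X_r$ are all of them.

Now $A_i\subseteq X_j$ for some $j$, and \eqref{eq:inc} forces $j=i$.
As $\Ff_1$ is semi-closed, $X_i\in\Ff_1$. So the $X_i$ are the maximal
elements of $\Ff_1\cap\Pp(Z)$. For $r\geq2$ the inequality holds because
$(Z;X_1,\dots,X_r)$ is a split, and for $r\leq1$ by monotonicity.
\end{proof}

\usec{Cells.} We cut $\Tt$ into smaller and smaller pieces. A
\emph{subtree} is a non-empty connected set of nodes, and its
\emph{root} is its node of least depth. A \emph{cell} is a triple
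$(T,Z,I)$ in which
\begin{itemize}
\item $T$ is a subtree of $\Tt$;
\item $Z$ is co-finite, and $\Omega(s)\subseteq Z$ for all $s\in T$
other than the root;
\item $I\subseteq[m]$ is non-empty and $|I|\geq w(Z)$.
\end{itemize}
A cell is \emph{final} if $T$ has only one node or $Z$ includes no
member of $\Ff_1$. The cells of level $0$ are the triples
$(T,\omega,[m])$ for the trees $T$ of the forest. Each non-final cell
$(T,Z,I)$ of level $\ell$ is divided into \emph{subcells} of level
$\ell+1$. For this we cut some edges of $T$ and take the connected
components. There are two rules.

\usec{Rotation ($\ell$ even).} Let $X_1,\dots,X_r$ be given by
Lemma~\ref{lem:max}. By Lemma~\ref{lem:cont} there is an $n\geq\ell$
with $w(X_j^{+n})=w(X_j)$ for all $j$. Put $Z_j=Z\cap X_j^{+n}$, and
choose pairwise disjoint sets $I_j\subseteq I$ with $|I_j|=w(X_j)$.

Give each node of $T$ an \emph{index} in $\{1,\dots,r\}$, starting with
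$1$ at the root. Let $s$ have index $j$ and let $t\in T$ be a child of
$s$. If $\Omega(t)\subseteq Z_j$, then $t$ has index $j$. Otherwise we
cut the edge from $s$ to $t$ and give $t$ the next index in cyclic
order. A component $T'$ with index $j$ yields the subcell
$(T',Z_j,I_j)$. This is a cell since $w(Z_j)\leq w(X_j)=|I_j|$ and
$w(X_j)\geq1$.

\usec{Recording ($\ell$ odd).} For $s\in T$, let $K(s)$ be the set of
priorities smaller than $\ell$ that occur on the path from the root of
$T$ to $s$, the root excluded. Cut all edges that leave the root and all
edges along which $K$ changes. A component $T'$ on which this function
has value $K$ yields the subcell
\[ \bigl(T',\ K\cup(Z\setminus[\ell]),\ I\bigr). \]

Under both rules the second and third entries of a subcell are subsets
of $Z$ and $I$. Recording either isolates a node or moves the root of
its cell strictly closer to it. So each node belongs to only finitely
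many cells, and the last of them is final.

Infinite descending sequences of cells can still exist. They determine
paths in $\Tt$, much as the stabilising ancestors do in \cite{GW}.

\begin{lem}\label{lem:limit}
Let $(T_\ell,Z_\ell,I_\ell)$ be cells of level $\ell$, for all
$\ell\in\omega$, each a subcell of the preceding one. Then
$Z_\infty=\bigcap_\ell Z_\ell$ belongs to $\cl(\Ff_1)\setminus\Ff_1$.
\end{lem}

\begin{proof}
For even $\ell$, the set $Z_{\ell+1}$ agrees on $[\ell]$ with a member
of $\Ff_1$. The sets $Z_\ell$ decrease, and so converge to $Z_\infty$.
Hence $Z_\infty\in\cl(\Ff_1)$.

Let $r_\ell$ be the root of $T_\ell$. None of the cells is final, so for
odd $\ell$ the node $r_{\ell+1}$ is a proper descendant of $r_\ell$. The
roots therefore determine an infinite path $\pi$ of $\Tt$. From $r_\ell$
on it stays in $T_\ell$, which gives $\Inf(\pi)\subseteq Z_\infty$.
Conversely, let $c\in Z_\infty$ and let $\ell>c$ be odd. Since
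$c\in Z_{\ell+1}$, the recording rule shows that $c$ occurs on $\pi$
after $r_\ell$ and no later than $r_{\ell+1}$. Thus
$\Inf(\pi)=Z_\infty$. Player~0 wins $\pi$, so $Z_\infty\notin\Ff_1$.
\end{proof}

\usec{The ordering.} Fix well-orders on the cells of level $0$, on the
subcells of each non-final cell, and on the nodes of each final cell.
They are arbitrary, with one exception. After recording, the subcell of
the root comes last, and among the others those with larger $|K|$ come
earlier. Hence an edge cut by recording leads to an earlier subcell.

Compare two nodes at the first level at which they lie in different
cells, or inside their final cell if there is no such level. This
lexicographic comparison is a linear order $\preceq$. Let $\lambda(s)$
be $\min I$ for the final cell $(T,Z,I)$ of $s$. Then $\lambda(s)\in I$
for every cell $(T,Z,I)$ that contains $s$.

\begin{prop}\label{prop:sound}
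This $m$-ordering is sound.
\end{prop}

\begin{proof}
Consider a walk, and suppose that the set $X$ of priorities belonging to
infinitely many $\Omega(s_i)$ is in $\Ff_1$. We show by induction on
$\ell$ that the walk eventually stays in one cell of level $\ell$. For
$\ell=0$ this holds because edges stay in their tree and jumps never
lead to a later tree.

Suppose that the walk eventually stays in a cell $(T,Z,I)$ of level
$\ell$. For large $i$, the node $s_{i+1}$ and its parent are both in
$T$. So $T$ has more than one node and $X\subseteq Z$. In particular the
cell is not final. A jump inside $T$ never leads to a later subcell. If
$\ell$ is odd, the same is true of an edge. Since the subcells are
well-ordered, the walk eventually stays in one of them.

Let $\ell$ be even, and use the notation of the rotation rule. There is
a $j$ with $X\subseteq X_j\subseteq Z_j$. The set $Z\setminus Z_j$ is
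finite and disjoint from $X$, so $\Omega(s_i)\subseteq Z_j$ for all
large $i$. From then on, the walk takes no cut edge from a node of index
$j$. Jumps preserve the index, because they preserve $\lambda$ and the
sets $I_1,\dots,I_r$ are disjoint. Every cut edge advances the index
cyclically, and other edges preserve it. Hence the walk takes only
finitely many cut edges. Afterwards it changes subcells only by jumps,
so again it stays in one of them eventually.

We have found a sequence of cells as in Lemma~\ref{lem:limit}, with
$X\subseteq Z_\infty$. Thus $Z_\infty$ is in $\cl(\Ff_1)\setminus\Ff_1$
and includes a member of $\Ff_1$. This is impossible, as $\Ff_1$ is
semi-closed.
\end{proof}

\begin{prop}\label{prop:upper}
Player~0 has memory at most $m$ on arenas of finite degree. The same
holds on plain arenas if $\Ff_1\cup\{\emptyset\}$ is closed, and on all
arenas if $\Ff_1$ is closed.
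\end{prop}

\begin{proof}
The first statement follows from Lemma~\ref{lem:fold} and
Proposition~\ref{prop:sound}. For the others it remains to show that
each set $h^{-1}(v)$ is well-ordered. Suppose that it contains an
infinite sequence $s_0\succ s_1\succ\cdots$. This sequence eventually
stays in one cell of level $0$. A cell in which it stays cannot be
final, since final cells are well-ordered, and so the sequence
eventually stays in one of its subcells. This gives cells as in
Lemma~\ref{lem:limit}. Each contains a node $s_i$ other than its root,
so $\Omega(v)\subseteq Z_\infty$.

If $\Ff_1$ is closed, then Lemma~\ref{lem:limit} already gives a
contradiction. If $\Ff_1\cup\{\emptyset\}$ is closed, it gives
$Z_\infty=\emptyset$, which cannot happen in a plain arena.
\end{proof}

\section{Games that need memory}\label{sec:lower}

The Muller condition is now arbitrary. We use two devices. To
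\emph{show} a finite set of priorities is to pass through a path without
choices that has one position for each of its elements. For a non-empty
finite set $D\in\Ff_0$, a \emph{$D$-ray} is an infinite path of
positions of Player~1 that carry the elements of $D$ periodically, each
with one further edge leaving the path. A $D$-ray lets Player~1 choose
among countably many continuations at degree two. Only priorities in $D$
are seen on it, and he loses if he never leaves it.

\subsection{The width}

\begin{prop}\label{prop:width}
If $\omega$ supports $k\geq2$, then there is a plain arena of degree $k$
with a position from which Player~0 wins, but not with fewer than $k$
memory states.
\end{prop}

\begin{proof}
As in \cite{DJW}, the game is played on the leaves of a tree of sets.
Here the tree will change during the play.

Call $X\in\Ff_1$ \emph{rich} if every $X^{+n}$ has a non-empty finite
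subset in $\Ff_0$. Otherwise $X$ is \emph{poor}; then for all large $n$,
every non-empty finite subset of $X^{+n}$ is in $\Ff_1$, and we call
such $n$ \emph{witnesses} for $X$. A member of $\Ff_1$ that supports a
number greater than $1$ is rich. Indeed, for a split with bound $n$ the
finite set $(X_1\cup X_2)\cap[n]$ is in $\Ff_0$. It is non-empty, as
otherwise the definition of a split would put $X_1$ into $\Ff_0$.

\usec{Trees.} For every $n$ and every set $X$ supporting a number
$k'\geq2$, fix a split inside $X^{+n}$ and a decomposition of $k'$ as in
Definition~\ref{def:width}. A tuple $\bar n=(n_1,\dots,n_k)$ then
determines a finite tree whose nodes are pairs $(X,I)$, where
$I\subseteq[k]$ and $X$ supports $|I|$. The root, at depth $0$, is
$(\omega,[k])$. Nodes with $|I|=1$ are leaves. For a node $(X,I)$ of
depth $d-1$ with $|I|\geq2$, take the split $(Z;X_1,\dots,X_r)$ and the
decomposition $|I|=k_1+\dots+k_r$ fixed for $X$ and $n_d$. The children
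are the pairs $(X_j,I_j)$, where $I_1,\dots,I_r$ are the consecutive
intervals of $I$ of sizes $k_1,\dots,k_r$. The tree has depth less than
$k$, and its part up to depth $d$ depends only on $n_1,\dots,n_d$.

Call $\bar n$ \emph{admissible} if $0=n_1<\dots<n_k$ and, for
$1\leq d<k$, the number $n_{d+1}$ is a bound for all splits used at
depth $d-1$ and a witness for all poor sets at depth $d$. The same
definition applies to shorter tuples. An admissible tuple of length less
than $k$ stays admissible when any large enough number is appended.

Let $\bar n$ be admissible, and let $X$ be the set at a node of depth
$d\geq1$. If $Y$ is the set at its parent and $Z$ is the first entry of
the split used there, then $X^{+n_{d+1}}\subseteq Z\subseteq Y^{+n_d}$.
By iterating this, we obtain for the set $X'$ at this node or any of its
descendants
\begin{equation}\label{eq:nest}
(X')^{+n_k}\ \subseteq\ X^{+n_{d+1}}\ \subseteq\ Z .
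\end{equation}

\usec{The game.} Each admissible $k$-tuple $\bar n$ is a position of
Player~0, called a \emph{hub}, with priority $n_k$. First Player~1
chooses a hub by means of a $D$-ray; a suitable $D$ exists because there
is a split. A \emph{round} at the hub $\bar n$ goes as follows.
\begin{enumerate}
\item Player~0 names an element $a\in[k]$.
\item At a position of priority $n_k$, Player~1 names $b\in[k]$ with
$b\neq a$. Let $(X,I)$ be the node of least depth in the tree of
$\bar n$ with $b\in I$ and $a\notin I$. The round \emph{enters} this
node, and its depth $d$ is the \emph{depth of the round}.
\item The set $X\cap[n_k]$ is shown.
\item If $X$ is poor, the play returns to $\bar n$. If $X$ is rich, then
Player~1 chooses a hub $\bar n'$ with $n'_i=n_i$ for $i\leq d$ and
$n'_{d+1}>n_k$. For this he uses a $D$-ray with $D\subseteq X^{+n_k}$.
\end{enumerate}
The arena is plain and has degree $k$. The priorities seen in the round
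include $X\cap[n_k]$ and belong to $X^{+n_k}$.

In a play with infinitely many rounds, let $d$ denote the least depth
that infinitely many rounds have. Eventually all rounds have depth at
least $d$. Then $n_1,\dots,n_d$, and the tree up to depth $d$, no longer
change.

\usec{Player~0 wins.} In each round after the first, she names the
element that Player~1 named in the preceding round. She wins if he stays
on a ray. Otherwise consider the late rounds. Since they have depth at
least $d$, all elements named in them belong to one node of depth $d-1$.
Let $(Z;X_1,\dots,X_r)$ be its split and $n$ the least bound of this
split, so that $n_k\geq n$ in all late rounds. A late round changes the
child containing the named element exactly when it has depth $d$. Hence
two different children, with sets $X_i$ and $X_j$, are entered
infinitely often. Together with \eqref{eq:nest} this shows that the play
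$\pi$ satisfies
\[ (X_i\cup X_j)\cap[n]\subseteq\Inf(\pi)\subseteq Z . \]
So $\Inf(\pi)\in\Ff_0$.

\usec{She needs $k$ states.} Fix a strategy with fewer than $k$ memory
states. For each hub $\bar n$ there is an element $b(\bar n)\in[k]$ that
it never names at $\bar n$. Call a hub \emph{$b$-good} if $b(\bar n)=b$.
Call a shorter admissible tuple $b$-good if infinitely many of its
admissible extensions by one entry are $b$-good. By downward induction
and the pigeonhole principle, every admissible tuple is $b$-good for
some $b$. Fix $b$ such that the tuple $(0)$ is $b$-good.

Player~1 can keep the play in hubs all of whose non-empty prefixes are
$b$-good, and name $b$ in every round. Let $\pi$ be the resulting play,
and let $X\in\Ff_1$ be the set at the node of depth $d$ that contains
$b$ in the late rounds. This node is entered infinitely often, and every
late round enters it or one of its descendants.

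Suppose that $X$ is rich. Rounds of depth $d$ increase $n_{d+1}$ and
deeper rounds preserve it, so $n_{d+1}$ tends to infinity. By
\eqref{eq:nest}, the priorities of a late round lie in $X^{+n_{d+1}}$,
and those of a round of depth $d$ include $X\cap[n_{d+1}]$. Therefore
$\Inf(\pi)=X$.

If $X$ is poor, then its node is a leaf. So all late rounds enter it,
and the hub no longer changes. Then $\Inf(\pi)$ is a non-empty finite
subset of $X^{+n_k}$, and $n_k$ is a witness for $X$. In both cases
$\Inf(\pi)\in\Ff_1$.
\end{proof}

\subsection{The closure properties}

The next games extend the counter-examples for chains and for max-parity
conditions in \cite{GW}.

\begin{prop}\label{prop:closure}
Let $Y\in\cl(\Ff_1)\setminus\Ff_1$.
\begin{enumerate}
\item There is a game that Player~0 wins from some position, but not
with finite memory. Its arena is plain if $Y\neq\emptyset$.
\item If $Y$ includes a set $X\in\Ff_1$, there is such a game of degree
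two. Its arena is plain if $X\neq\emptyset$.
\item If $\emptyset\in\Ff_1$, there is a plain game of degree two that
Player~0 wins from some position, but not positionally.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $Y\neq\emptyset$, give all auxiliary positions a fixed priority
$a\in Y$ and consider only numbers $n>a$. Otherwise give them no
priority. Each round starts at the same position. Player~0 chooses a
number $n$, Player~1 chooses a finite set $B$ with
$B\cap[n]=Y\cap[n]$, and $B$ is shown.

If Player~0 lets $n$ tend to infinity, then exactly the priorities in
$Y$ recur, and she wins. With finite memory her choices are bounded by
some $N$. Take $A\in\Ff_1$ with $A\cap[N]=Y\cap[N]$. Player~1 chooses
$B=A\cap[N+i]$ in round $i$. Then exactly the priorities in $A$ recur,
and he wins.

(2) Now $Y\neq\emptyset$. We modify the choices of both players in the
preceding game.

If $Y$ has a non-empty finite subset $D\in\Ff_0$, we allow only
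$n>\max D$ and let Player~1 choose $B$ by means of a $D$-ray. If there
is no such $D$, we take away his choice and always show $Y\cap[n]$.

Player~0 chooses $n$ by leaving an infinite path of her own positions.
They carry one element of $X$ each, and every element occurs infinitely
often; if $X=\emptyset$ they carry no priority. The exits correspond to
a strictly increasing sequence of allowed values of $n$, each larger
than all priorities on the path up to that exit. Staying on the path
forever loses, since $X\in\Ff_1$.

All priorities that these changes add to a round with value $n$ lie in
$Y\cap[n]$. So Player~0 still wins by increasing $n$. Under a finite
memory strategy, the memory state at the start of a round determines the
exit, if there is one. So $n$ is bounded. If $D$ exists, Player~1 wins
as in (1). Otherwise the recurring priorities form a non-empty finite
subset of $Y$, which is in $\Ff_1$.

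(3) For each $i$ choose $A_i\in\Ff_1$ with $A_i\cap[i]=Y\cap[i]$ and
with an element $c_i\geq i$. If $Y$ is infinite, any member of $\Ff_1$
close enough to $Y$ will do. The same is true if $Y$ is finite, because
$A_i\neq Y$.

Take an infinite path $u_0u_1\dots$ of positions of Player~0, where
$u_i$ has priority $c_i$. At $u_i$ she may also enter a loop that
returns to $u_i$. If $A_i$ has a non-empty finite subset $D\in\Ff_0$,
then in this loop Player~1 chooses $t>c_i$ by means of a $D$-ray, and
$A_i\cap[t]$ is shown. Otherwise the loop shows $A_i\cap[c_i+1]$.

By entering every loop once, Player~0 makes exactly the priorities in
$Y$ recur, unless Player~1 stays on a ray. So she wins from $u_0$. If a
positional strategy enters no loop, then no priority recurs and she
loses. Otherwise it repeats the loop at some $u_i$ forever. With the
first kind of loop, Player~1 makes exactly the priorities in $A_i$
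recur. With the second, the recurring priorities form a non-empty finite
subset of $A_i$, which is in $\Ff_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the closure property in question fails, apply part (1) or (2) of
Proposition~\ref{prop:closure}. Suppose that it holds. Then $\Ff_1$ is
semi-closed. For finite $m$, Proposition~\ref{prop:upper} shows that $m$
states suffice. If $m\geq2$, Proposition~\ref{prop:width} shows that
they are needed on an arena that belongs to all three classes. If
$m=\infty$, that proposition applies for arbitrarily large $k$, and we
let Player~1 choose one of the resulting games by means of a $D$-ray.
\end{proof}

\section{Positional determinacy on graphs of finite degree}

We first consider one player. Call a family \emph{union-closed} if it
contains the union of any two of its members. A union-closed,
semi-closed family contains the union of every non-empty subfamily,
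since this union is a limit of finite unions and includes a member of
the family.

\begin{thm}\label{thm:half}
For every Muller condition over $\omega$ the following are equivalent.
\begin{enumerate}
\item Player~0 has memory $1$ on arenas of finite degree.
\item Player~0 has memory $1$ on plain arenas of degree two.
\item $\Ff_1$ is semi-closed and union-closed.
\end{enumerate}
\end{thm}

\begin{proof}
If $\Ff_1$ is union-closed, there are no splits and $w(\omega)\leq1$. So
(3) implies (1) by Theorem~\ref{thm:main}, and (1) clearly implies (2).

Assume (2). By parts (2) and (3) of Proposition~\ref{prop:closure},
$\Ff_1$ is semi-closed. There is no split: otherwise two of its parts
would show that $\omega$ supports $2$, contrary to
Proposition~\ref{prop:width}. Hence $w(\omega)\leq1$. Let
$X,X'\in\Ff_1$. By Lemma~\ref{lem:max}, the members of $\Ff_1$ inside
$(X\cup X')^{+n}$ have a greatest element $K_n$. It includes $X\cup X'$,
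so the sets $K_n$ converge to $X\cup X'$. As $\Ff_1$ is semi-closed,
$X\cup X'\in\Ff_1$.
\end{proof}

For two players we may assume, by symmetry, that $\emptyset\in\Ff_0$.

\begin{defi}
A Muller condition \emph{reduces to the parity condition over
$\omega+1$} if there is a function $f:\omega\to\omega+1$ such that
\begin{enumerate}
\item $X\in\Ff_1$ if, and only if, $X\neq\emptyset$ and $\min f(X)$ is
an odd natural number;
\item $f^{-1}(d)$ is finite for every $d<\omega$.
\end{enumerate}
\end{defi}

By the second requirement, relabelling an arena by $f$ turns the Muller
game into a min-parity game in which every play has the same winner.
Here $\omega$ counts as even, and Player~0 wins if no priority recurs.

\begin{thm}\label{thm:degree}
For every Muller condition over $\omega$ with $\emptyset\in\Ff_0$ the
following are equivalent.
\begin{enumerate}
\item All games of finite degree are positionally determined.
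\item All plain games of degree two are positionally determined.
\item $\Ff_0$ and $\Ff_1$ are both semi-closed and union-closed.
\item The condition reduces to the parity condition over $\omega+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:half}
for both players.

Assume (3). Both families are closed under arbitrary non-empty unions,
and $\Ff_0$ is closed because it contains $\emptyset$. Put
\[ P=\{c:\{c\}\in\Ff_1\},\qquad
   E(c)=\{d:\{c,d\}\in\Ff_0\}\quad\text{for }c\in P . \]
The set $E(c)$ is disjoint from $P$, since $\Ff_1$ is union-closed. It
is finite, since otherwise $\{c\}\in\cl(\Ff_0)$. Moreover,
\begin{equation}\label{eq:rabin}
X\in\Ff_1\quad\Longleftrightarrow\quad
X\cap E(c)=\emptyset\ \text{ for some }c\in X\cap P .
\end{equation}
Indeed, if there is such a $c$, then $X$ is a union of sets
$\{c,d\}\in\Ff_1$. If not, then $X$ is empty or a union of singletons
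and pairs from $\Ff_0$.

The sets $E(c)$ form a chain. Suppose that $d\in E(c)\setminus E(c')$
and $d'\in E(c')\setminus E(c)$. Then the set
\[ \{c,d\}\cup\{c',d'\}=\{c,d'\}\cup\{c',d\} \]
would belong to both families. So we can list the sets $E(c)$ as a
finite or infinite sequence $E_0\subsetneq E_1\subsetneq\cdots$. Put
$f(d)=2i$ if $E_i$ is the first set that contains $d$, put $f(c)=2i+1$
if $c\in P$ and $E(c)=E_i$, and map all other priorities to $\omega$. By
\eqref{eq:rabin}, $f$ meets the first requirement of a reduction, and
each $f^{-1}(2i)$ is finite.

Suppose that $f^{-1}(2i+1)$ is infinite. Then $E_i$ is the last set of
the chain. Otherwise take $d$ and $c'$ with $f(d)=2i+2$ and
$f(c')=2i+3$. The set $\{d,c'\}\in\Ff_0$ is a limit of sets
$\{c,d,c'\}\in\Ff_1$ with $f(c)=2i+1$, and it includes $\{c'\}\in\Ff_1$.
This contradicts the semi-closedness of $\Ff_1$. So no even natural
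number above $2i$ is a value of $f$. We can therefore redefine $f$ on
$f^{-1}(2i+1)$ as an injection into the odd numbers greater than $2i$,
without changing the winner of any set. This proves (4).

Assume (4). Both families are union-closed. If $\min f(X)=d<\omega$,
then every set that agrees with $X$ on the finite set
$f^{-1}(\{0,\dots,d\})$ has the same winner as $X$. Hence $\Ff_1$ is
open and $\Ff_0$ is closed. If $Y\in\cl(\Ff_1)$ includes a member of
$\Ff_1$, then $\min f(Y)<\omega$, and so $Y\in\Ff_1$. Thus both families
are semi-closed. By Theorem~\ref{thm:half} both players win positionally
on their winning regions. The set of plays won by either player is
Borel, so by Martin's theorem that Borel games are determined
\cite{Mar}, these regions cover the arena. This proves (1).
\end{proof}

For a finite set of priorities, the characterisation on plain arenas is
Zielonka's condition that there are no strong splits \cite{Zie}. It is
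not affected by the degree, since its counter-examples are finite games.
With Theorem~\ref{thm:degree}, this settles the problem of \cite{GW} for
all countable sets of priorities.

\usec{Remark.} In \cite[Section 6.2]{GW} it is stated, without a
detailed proof, that the following condition is positionally determined
on graphs of finite degree although it is not a parity condition:
Player~1 wins if a distinguished priority $e$ and at least one other
priority recur. Theorem~\ref{thm:degree} shows that this is not so when
there are infinitely many priorities. Here is a direct counter-example.
Let $e,y,c_0,c_1,\dots$ be distinct, and take a path of positions of
Player~1 with priorities $c_0,e,c_1,e,c_2,\dots$. Attach to the position
of priority $c_i$ a loop through a new position of priority $y$.
Player~1 wins by taking every loop once. Under a positional strategy the
set of recurring priorities is $\{e\}$ or some $\{c_i,y\}$, and he
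loses.

\section{Further results}

\subsection{Finite memory for both players}

The characterisation of positional determinacy in \cite{GW} has the
following counterpart for finite memory.

\begin{cor}
All plain games with a given Muller condition over $\omega$ are
determined via finite memory strategies if, and only if, $w(\omega)$ is
finite for both $(\Ff_0,\Ff_1)$ and $(\Ff_1,\Ff_0)$, and every non-empty
set has a neighbourhood in $\Pp(\omega)$ on which the winner is
constant.
\end{cor}

\begin{proof}
The last requirement says that $\Ff_0\cup\{\emptyset\}$ and
$\Ff_1\cup\{\emptyset\}$ are closed. It makes the games Borel, and hence
determined. Now apply Theorem~\ref{thm:main}(2) to both players.
\end{proof}

\subsection{Unions and cluster points}

Semi-closed families and union-closed families are both preserved by
arbitrary intersections. By Theorem~\ref{thm:half}, if Player~0 wins
positionally on arenas of finite degree for each of a collection of
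families $\Ff_0$, then she does so for their union. For Muller
conditions on these arenas, this gives Kopczy\'nski's conjecture on
unions \cite{Kop}, even for uncountable unions.

Theorem~\ref{thm:half} also applies whenever $\Ff_0$ is closed under
subsets. Examples are the requirements that only finitely many
priorities recur, or that the recurring ones have density zero. For both
of these $\Ff_1\cup\{\emptyset\}$ is not closed, so they need infinite
memory on plain arenas of infinite degree. Sets of priorities give a
geometric version.

\begin{cor}
Label the positions of an arena of finite degree by points of a compact
metric space. Let $\mathcal D$ be any family of subsets of this space
that is closed under subsets. If Player~0 can force the set of cluster
points of the play into $\mathcal D$, she can do so positionally. In
particular, if she can force the labels to converge, she can do so
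positionally.
\end{cor}

\begin{proof}
Index a countable base of the space by $\omega$, and let $\Omega(v)$
consist of the indices of the basic sets that contain the label of $v$.
For $X\subseteq\omega$, let $L(X)$ be the set of points all of whose
basic neighbourhoods have their indices in $X$. The cluster points of a
play $\pi$ form the set $L(\Inf(\pi))$. Since $L$ is monotone,
$\Ff_0=\{X:L(X)\in\mathcal D\}$ is closed under subsets.
\end{proof}

\subsection{Plain arenas of finite degree}

If both restrictions are imposed at once, the memory of Player~0 is
still $\max(1,w(\omega))$ when $\Ff_1$ is semi-closed, by
Propositions~\ref{prop:upper} and~\ref{prop:width}. It is $\infty$ when
some set in $\cl(\Ff_1)\setminus\Ff_1$ includes a non-empty member of
$\Ff_1$. One case is left, in which $\emptyset\in\Ff_1$ is the only
obstacle to semi-closedness. There Proposition~\ref{prop:closure}(3)
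rules out positional strategies, which is all that
Theorem~\ref{thm:degree} needs, but we have not determined the exact
memory.

\subsection{Related work}

The closest predecessors of Theorem~\ref{thm:main} are \cite{DJW}, for
finitely many priorities, and \cite{GW}, for positional strategies of
both players. Rotating through the maximal sets of the opponent is the
classical strategy of \cite{Zie,DJW}. There the recursion ends because
priorities run out. Ours need not end, and the recording steps and the
closure properties control its limits. Gr\"adel and Kaiser \cite{GK}
study infinitary Muller games from another side. They introduce finite
appearance records, a form of infinite memory, and identify classes of
games that can be won with them.

Folding a strategy along a well-founded order goes back to \cite{EJ} and
to Klarlund's progress measures for Rabin conditions \cite{Kla}. The
connection between memory and orders that are covered by few chains is
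due to Casares and Ohlmann \cite{CO}. Casares, Ohlmann, Skrzypczak, and
Walukiewicz \cite{COSW} obtain positional strategies for one player in
parity-like games over ordinals, and Sun \cite{Sun} treats countable
unions of positional $\mathbf\Pi^0_3$ conditions. These results concern
arbitrary arenas and overlap with the case $m=1$ of our upper bounds for
such arenas. In particular, if $\Ff_1$ is closed and union-closed, then
$\Ff_0$ is essentially a countable Rabin condition, and we do not claim
its positionality as new.

Colcombet, Fijalkow, and Horn \cite{CFH} computed the memory of safety
conditions on graphs of finite degree. For prefix-independent conditions
that are not Muller conditions, positional determinacy on all graphs was
characterised by Colcombet and Niwi\'nski \cite{CN} for coloured edges,
and by Berthon and Le Roux \cite{BL} for vertices with finitely many
colours.

\end{document}
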